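\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs,bm,enumerate,url}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Compactness}[Theorem]{Compactness Theorem}
\newtheorem{Subdirect}[Theorem]{Subdirect Decomposition Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\C}{\bm{C}}
\newcommand{\D}{\bm{D}}
\newcommand{\E}{\bm{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lan}{\mathscr{L}}
\newcommand{\KF}{\K[\Lan_\F]}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Cg}{\mathsf{Cg}}
\newcommand{\Sg}{\mathsf{Sg}}
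\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\rfsi}{\textup{\textsc{rfsi}}}
\newcommand{\fsi}{\textup{\textsc{fsi}}}
\newcommand{\III}{\mathbb{I}}
\newcommand{\HHH}{\mathbb{H}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\VVV}{\mathbb{V}}

\begin{document}

\title[The structure theorem for Beth companions]{A short proof of the structure theorem\\ for Beth companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Beth companion} of a quasivariety $\K$ arises by adding symbols for enough pp definable operations to make all the implicit operations of $\K$ computable by terms. Suppose that $\K$ is relatively congruence distributive and that its relatively finitely subdirectly irreducible members are closed under nontrivial subalgebras. Carai, Kurtzhals, and Moraschini proved that a congruence preserving Beth companion of $\K$ is then an arithmetical variety with the congruence extension property, whose finitely subdirectly irreducible members are closed under nontrivial subalgebras.

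We give a short proof of this theorem from compactness and subdirect decomposition alone. The proof does not use congruence preservation, and a five-element algebra shows that the theorem becomes strictly stronger without this assumption.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{implicit operation} of a quasivariety $\K$ equips the members of $\K$ with partial functions that have a common first order definition and commute with homomorphisms. Complementation in bounded distributive lattices is one such operation. Giving it a name leads to Boolean algebras, where terms compute every implicit operation of bounded distributive lattices. Expansions with this effect were introduced by Carai, Kurtzhals, and Moraschini \cite{CKM} under the name of \emph{Beth companions} (see Definition \ref{Def:Beth}).

The aim of this note is to give a short proof of the following result, in which $\K_\rfsi$ is the class of relatively finitely subdirectly irreducible members of $\K$.

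\begin{Theorem}\label{Thm:main}
Suppose that the quasivariety $\K$ is relatively congruence distributive and that $\K_\rfsi$ is closed under nontrivial subalgebras. If $\M$ is a Beth companion of $\K$, then
\begin{enumerate}[\normalfont(i)]
\item\label{main:1} $\M$ is a variety;
\item\label{main:2} $\M$ has the congruence extension property;
\item\label{main:3} $\M$ is arithmetical;
\item\label{main:4} $\M_\fsi$ is closed under nontrivial subalgebras.
\end{enumerate}
\end{Theorem}

This is the structure theorem of \cite[Thm.~12.7]{CKM}, except that there $\M$ is also required to be congruence preserving. Section \ref{Sec:example} shows that this requirement can fail under the remaining hypotheses.

The original proof, which is the only one we know, starts by transferring the problem to $\M$. It shows that $\M$ is a quasivariety \cite[Thm.~10.3]{CKM}, that it has the strong epimorphism surjectivity property \cite[Thm.~11.6]{CKM}, and that it inherits the two hypotheses on $\K$ \cite[Thms.~12.5 \& 12.6]{CKM}. The last of these steps is the one that needs congruence preservation. Conditions \eqref{main:1} and \eqref{main:2} are then derived from a description of the congruences of subdirect products \cite[Prop.~12.11]{CKM}, while \eqref{main:3} is imported from a separate theorem on epimorphisms between finitely generated algebras \cite[Thm.~6.1]{CKMWES}.

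Our proof differs in three respects. First, all the homomorphisms we compare go into members of $\K$, so the transfer to $\M$ disappears. Second, they are defined on a full square $\B \times \B$, where they simply factor through a projection. Third, the resulting statement (Proposition \ref{Prop:reflexive}) covers all reflexive compatible relations. Thus it gives congruence permutability together with \eqref{main:1} and \eqref{main:2}, and \cite{CKMWES} is no longer needed.

Several ingredients come from earlier work. Proposition \ref{Prop:reflexive} is closest to \cite[Prop.~12.11]{CKM}, from which we take the idea of distinguishing cases according to projections. Proposition \ref{Prop:prime} is the usual first step towards J\'onsson's Lemma \cite{Jon67}, Proposition \ref{Prop:quotients}\eqref{quot:2} is essentially \cite[Prop.~12.10(ii)]{CKM}, and Proposition \ref{Prop:terms} is Bacsich's argument on dominions \cite[Thm.~1]{Bac74} (see also \cite[Thm.~3.2]{Cam18}). The link between reflexive relations and permutability is classical \cite{Fin60,Wer73}. We prove all of these facts in the form needed, so the only results quoted in the proof of Theorem \ref{Thm:main} are the textbook ones recalled in Section \ref{Sec:quasivarieties}. For transfer theorems about a different, categorical notion of Beth companion, see \cite{DLR26}.

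\section{Quasivarieties}\label{Sec:quasivarieties}

Our background references are \cite{BS12,Gor98}. The operators $\III, \HHH, \SSS$, and $\PPP$ form isomorphic copies, homomorphic images, subalgebras, and direct products. A \emph{variety} is a class closed under $\HHH, \SSS$, and $\PPP$, and a \emph{quasivariety} is a class axiomatized by quasiequations. We write $\A \leq \B$ when $\A$ is a subalgebra of $\B$, in which case $\eta\res_A = \eta \cap (A \times A)$ for $\eta \subseteq B \times B$. The subuniverse of $\A$ generated by $X$ is $\Sg^{\A}(X)$, and $\sqcap$ stands for the conjunction of formulas.

Fix a quasivariety $\K$ and $\A \in \K$. The congruences $\theta$ of $\A$ with $\A/\theta \in \K$ are its \emph{$\K$-congruences}. They include the kernel of each homomorphism from $\A$ to a member of $\K$, and they form a complete lattice $\Con_\K(\A)$ whose meets are intersections. The least one containing a relation $R$ is denoted by $\Cg_\K^{\A}(R)$. If all the lattices $\Con_\K(\A)$ are distributive, $\K$ is \emph{relatively congruence distributive}.

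The class $\K_\rfsi$ consists of the nontrivial $\A \in \K$ whose identity relation $\id_A$ is not the intersection of two strictly larger $\K$-congruences. By the Correspondence Theorem, if $\A/\theta \in \K_\rfsi$, then $\theta$ is meet irreducible in $\Con_\K(\A)$. For a variety $\K$ we have $\Con_\K(\A) = \Con(\A)$ and write $\K_\fsi$ for $\K_\rfsi$. A variety is \emph{arithmetical} when the congruences of each of its members permute and form a distributive lattice. It has the \emph{congruence extension property} when each congruence of a subalgebra of a member $\B$ is the restriction of a congruence of $\B$.

We use two standard theorems in the following form (see, e.g., \cite[Sec.~V.2]{BS12} and \cite[Thm.~3.1.1]{Gor98}).

\begin{Compactness}\label{Thm:compactness}
Let $\K$ be a quasivariety and $\Phi \cup \{\varepsilon\}$ a set of equations. If $\K \vDash \bigsqcap \Phi \to \varepsilon$, then $\K \vDash \bigsqcap \Phi_0 \to \varepsilon$ for some finite $\Phi_0 \subseteq \Phi$.
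\end{Compactness}

\begin{Subdirect}\label{Thm:subdirect}
Any two distinct elements of a member of a quasivariety $\K$ are separated by a homomorphism into a member of $\K_\rfsi$.
\end{Subdirect}

The two hypotheses of Theorem \ref{Thm:main} combine as follows.

\begin{Proposition}\label{Prop:prime}
Let $\K$ be as in Theorem \ref{Thm:main} and $h \colon \A \to \C$ a homomorphism with $\A \in \K$ and $\C \in \K_\rfsi$. If $\alpha, \beta \in \Con_\K(\A)$ and $\alpha \cap \beta = \id_A$, then $\Ker(h)$ contains $\alpha$ or $\beta$.
\end{Proposition}

\begin{proof}
Let $\theta = \Ker(h)$. The claim is clear when $\theta = A \times A$. Otherwise $\A/\theta$ is isomorphic to a nontrivial subalgebra of $\C$, so it belongs to $\K_\rfsi$ and $\theta$ is meet irreducible in $\Con_\K(\A)$. By distributivity $\theta = (\theta \lor \alpha) \cap (\theta \lor \beta)$, whence $\theta = \theta \lor \alpha$ or $\theta = \theta \lor \beta$.
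\end{proof}

\section{Beth companions}

In this section, $\K$ is an arbitrary quasivariety in a language $\Lan_\K$. The definitions are those of \cite{CKM}.

A formula $\varphi(x_1, \dots, x_n, y)$ with $n \geq 1$ is \emph{functional} in $\K$ when
\[
\K \vDash (\varphi(\vec{x}, y) \sqcap \varphi(\vec{x}, y')) \to y \thickapprox y'.
\]
Such a formula defines a partial function $f^{\A}$ on each $\A \in \K$. The family $f$ of these functions is an \emph{implicit operation} of $\K$ when $\varphi$ is preserved by the homomorphisms between members of $\K$. It is \emph{extendable} when for all $\A \in \K$ and $\vec{a} \in A^n$ there is $\B \in \K$ such that $\A \leq \B$ and $f^{\B}(\vec{a})$ is defined. A \emph{pp formula} is an existentially quantified finite conjunction of equations. Such formulas are preserved by homomorphisms and direct products. In particular, each pp formula functional in $\K$ defines an implicit operation.

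Let $\F$ be a set of extendable implicit operations of $\K$, where each $f \in \F$ is defined by a pp formula $\varphi_f$. Add to $\Lan_\K$ a function symbol $g_f$ for each $f \in \F$, and write $\B^-$ for the $\Lan_\K$-reduct of an algebra $\B$ in the resulting language $\Lan_\F$. The members of $\K$ on which all the operations in $\F$ are total, expanded with these operations, form the class
\[
\KF = \{ \B : \B^- \in \K \text{ and } \B \vDash \varphi_f(\vec{x}, g_f(\vec{x})) \text{ for each } f \in \F \}.
\]

\begin{Definition}\label{Def:Beth}
A class $\M = \SSS(\KF)$, with $\F$ as above, is a \emph{pp expansion} of $\K$. It is said to be
\begin{enumerate}[\normalfont(i)]
\item a \emph{Beth companion} of $\K$ when, for each implicit operation $f$ of $\K$, each $\A \in \M$, and each $\vec{a}$ in the domain of $f^{\A^-}$, some term $t$ of $\Lan_\F$ satisfies $t^{\A}(\vec{a}) = f^{\A^-}(\vec{a})$;
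\item \emph{congruence preserving} when each $\A \in \M$ satisfies $\Con_\M(\A) = \Con_\K(\A^-)$.
\end{enumerate}
\end{Definition}

Since $\K$ is closed under $\SSS$, we have $\A^- \in \K$ for each $\A \in \M$. We need two more facts about pp expansions.

\begin{Proposition}\label{Prop:quotients}
Let $\M = \SSS(\KF)$ be a pp expansion of $\K$. Then
\begin{enumerate}[\normalfont(i)]
\item\label{quot:1} $\M$ is closed under $\III, \SSS$, and $\PPP$;
\item\label{quot:2} if $\B \in \KF$ and $\eta \in \Con_\K(\B^-)$, then $\eta \in \Con(\B)$ and $\B/\eta \in \KF$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\eqref{quot:1}: As the formulas $\varphi_f(\vec{x}, g_f(\vec{x}))$ are pp, the class $\KF$ is closed under $\III$ and $\PPP$. Hence so is the class of subalgebras of its members.

\eqref{quot:2}: The quotient map preserves $\varphi_f$, so $\B^-/\eta \vDash \varphi_f(\vec{a}/\eta, g_f^{\B}(\vec{a})/\eta)$ for all $f \in \F$ and $\vec{a}$. Since $\varphi_f$ is functional in $\K$ and $\B^-/\eta \in \K$, the class $g_f^{\B}(\vec{a})/\eta$ depends only on $\vec{a}/\eta$. Thus $\eta$ is a congruence of $\B$, and $\B/\eta$ validates $\varphi_f(\vec{x}, g_f(\vec{x}))$.
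\end{proof}

The assumption that $\M$ is a Beth companion will be used only through the next observation.

\begin{Proposition}\label{Prop:terms}
Let $\M$ be a Beth companion of $\K$, $\D \in \M$, $\emptyset \ne X \subseteq D$, and $b \in D$. Suppose that any two homomorphisms from $\D^-$ to a member of $\K_\rfsi$ that agree on $X$ also agree at $b$. Then $b \in \Sg^{\D}(X)$.
\end{Proposition}

\begin{proof}
We may assume that $b \notin X$. By Theorem \ref{Thm:subdirect} the hypothesis extends to homomorphisms into arbitrary members of $\K$. Take a variable $z_d$ for each $d \in D$, and let $\Delta$ be the set of $\Lan_\K$-equations in these variables that hold in $\D^-$ under the assignment $z_d \mapsto d$. A prime will denote the result of replacing each $z_d$ with $d \notin X$ by a new variable $z_d'$.

An assignment satisfying $\Delta \cup \Delta'$ in some $\C \in \K$ amounts to a pair of homomorphisms $\D^- \to \C$ that agree on $X$. Therefore it satisfies $z_b \thickapprox z_b'$. By Theorem \ref{Thm:compactness} there is a finite conjunction $\delta$ of members of $\Delta$ such that
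\begin{equation}\label{Eq:functional}
\K \vDash (\delta \sqcap \delta') \to z_b \thickapprox z_b'.
\end{equation}
Choose distinct $a_1, \dots, a_n \in X$, with $n \geq 1$, that include every $a \in X$ for which $z_a$ occurs in $\delta$. Let $\varphi(z_{a_1}, \dots, z_{a_n}, z_b)$ be obtained from $\delta$ by existentially quantifying all the variables not displayed. This pp formula is functional in $\K$ by \eqref{Eq:functional}, so it defines an implicit operation $f$. As $\delta$ holds under $z_d \mapsto d$, we have $f^{\D^-}(a_1, \dots, a_n) = b$. By Definition \ref{Def:Beth} this yields $b = t^{\D}(a_1, \dots, a_n)$ for some term $t$.
\end{proof}

\section{Structure theory}

Throughout this section, $\K$ and $\M = \SSS(\KF)$ are as in Theorem \ref{Thm:main}. The whole proof turns on one property of reflexive relations.

\begin{Proposition}\label{Prop:reflexive}
Let $\A \leq \B \in \KF$ and let $R$ be a subuniverse of $\A \times \A$ containing $\id_A$. Then $R = \eta\res_A$ for some $\eta \in \Con(\B)$ with $\B/\eta \in \M$.
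\end{Proposition}

\begin{proof}
Let $\eta = \Cg_\K^{\B^-}(R)$. By Proposition \ref{Prop:quotients}\eqref{quot:2} we have $\eta \in \Con(\B)$ and $\B/\eta \in \M$, and clearly $R \subseteq \eta\res_A$. For the other inclusion, fix $\langle c, d \rangle \in \eta\res_A$. We will apply Proposition \ref{Prop:terms} to the subset $R$ of the algebra $\B \times \B \in \M$.

Consider homomorphisms $h, k \colon \B^- \times \B^- \to \C$ that agree on $R$, where $\C \in \K_\rfsi$. The kernels of the projections $p_1, p_2 \colon \B^- \times \B^- \to \B^-$ are $\K$-congruences whose intersection is the identity. So, by Proposition \ref{Prop:prime},
\[
h = h_0 \circ p_i \quad \text{and} \quad k = k_0 \circ p_j
\]
for some $i, j \in \{1, 2\}$ and homomorphisms $h_0, k_0 \colon \B^- \to \C$. Since $\id_A \subseteq R$, the maps $h_0$ and $k_0$ agree on $A$. Hence $k$ coincides with $h_0 \circ p_j$ on $A \times A$.

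If $i = j$, it follows at once that $h$ and $k$ agree at $\langle c, d \rangle$. If $i \ne j$, their agreement on $R$ says that $h_0(a) = h_0(b)$ for all $\langle a, b \rangle \in R$. Then the $\K$-congruence $\Ker(h_0)$ contains $R$, and therefore $\eta$. So $h_0(c) = h_0(d)$, and again $h$ and $k$ agree at $\langle c, d \rangle$. Proposition \ref{Prop:terms} now gives $\langle c, d \rangle \in \Sg^{\B \times \B}(R) = R$.
\end{proof}

It remains to read off the four conclusions.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
\eqref{main:1} and \eqref{main:2}: Let $\A \leq \D \in \M$ and $\theta \in \Con(\A)$, and choose $\B \in \KF$ with $\D \leq \B$. Proposition \ref{Prop:reflexive} provides $\eta \in \Con(\B)$ such that $\eta\res_A = \theta$ and $\B/\eta \in \M$. Then $\eta\res_D$ is a congruence of $\D$ extending $\theta$. Moreover, $\A/\theta$ embeds into $\B/\eta$, so $\A/\theta \in \M$. Thus $\M$ is closed under $\HHH$, and it is a variety by Proposition \ref{Prop:quotients}\eqref{quot:1}.

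\eqref{main:3}: Let $\A \in \M$ and $\alpha, \beta \in \Con(\A)$. The relation $\alpha \circ \beta$ is a subuniverse of $\A \times \A$ containing $\id_A$, so it is a congruence by Proposition \ref{Prop:reflexive}. Being symmetric, it equals its converse $\beta \circ \alpha$. This proves permutability.

By \eqref{main:1} every quotient of $\A$ lies in $\M$, and so has its reduct in $\K$. That is,
\begin{equation}\label{Eq:inclusion}
\Con(\A) \subseteq \Con_\K(\A^-).
\end{equation}
In both lattices, the meet of $\alpha$ and $\beta$ is $\alpha \cap \beta$ and their join is $\alpha \circ \beta$. Hence $\Con(\A)$ is a sublattice of the distributive lattice $\Con_\K(\A^-)$.

\eqref{main:4}: Let $\A \leq \D \in \M_\fsi$ with $\A$ nontrivial, and let $\alpha, \beta \in \Con(\A)$ satisfy $\alpha \cap \beta = \id_A$. Choose $\B \in \KF$ with $\D \leq \B$, and consider the kernels of the homomorphisms from $\B^-$ to members of $\K_\rfsi$. They are congruences of $\B$ by Proposition \ref{Prop:quotients}\eqref{quot:2}, and their intersection is $\id_B$ by Theorem \ref{Thm:subdirect}. Each of them contains $\alpha$ or $\beta$, by \eqref{Eq:inclusion} and Proposition \ref{Prop:prime} applied to the restriction of the homomorphism to $\A^-$.

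Let $\alpha^*$ be the meet in $\Con(\B)$ of the kernels containing $\alpha$, and $\beta^*$ the meet of those containing $\beta$. Then $\alpha^* \cap \beta^* = \id_B$. As $\D \in \M_\fsi$, one of $\alpha^*\res_D$ and $\beta^*\res_D$ is $\id_D$. Consequently, one of $\alpha$ and $\beta$ is $\id_A$, which shows that $\A \in \M_\fsi$.
\end{proof}

\begin{Remark}
In \cite{CKMCAT}, Beth companions are defined as the pp expansions whose monomorphisms are regular, which is equivalent by \cite[Thm.~11.6]{CKM}. The proof above works for either definition without appealing to this equivalence. Indeed, if monomorphisms are regular in $\M$ and $b \notin \Sg^{\D}(X)$, then two homomorphisms from $\D$ to a member of $\M$ agree on $X$ but not at $b$. Passing to reducts and applying Theorem \ref{Thm:subdirect} gives Proposition \ref{Prop:terms}.
\qed
\end{Remark}

\begin{Remark}
Conditions \eqref{main:1} and \eqref{main:2} and congruence permutability depend on the hypotheses on $\K$ only through one fact: each homomorphism from the square of a member of $\K$ to a member of $\K_\rfsi$ factors through a projection. This can hold without distributivity. For example, it holds in every variety of commutative unital rings, because the only idempotents of a finitely subdirectly irreducible commutative ring are $0$ and $1$.
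\qed
\end{Remark}

\section{A Beth companion that is not congruence preserving}\label{Sec:example}

We close by checking that Theorem \ref{Thm:main} covers more cases than \cite[Thm.~12.7]{CKM}. Nothing above depends on this section.

\begin{Theorem}
Some variety $\K$ satisfying the hypotheses of Theorem \ref{Thm:main} has a Beth companion that is not congruence preserving.
\end{Theorem}

A pp expansion that is not congruence preserving appears in \cite[Thm.~2.1]{CKMADD}. Like that example, ours adds operations to a finite Heyting algebra and places an existential witness outside a subalgebra. We quote two classical results on a finite algebra $\E$.
\begin{enumerate}[\normalfont(a)]
\item\label{fact:J} (J\'onsson) If $\E$ has a lattice reduct, the variety $\VVV(\E)$ it generates is congruence distributive and $\VVV(\E)_\fsi \subseteq \HHH\SSS(\E)$ (see \cite{Jon67} and \cite[Thm.~1.7]{CD90}).
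\item\label{fact:P} (Pixley) Suppose that the ternary discriminator, which sends $\langle a, b, c \rangle$ to $c$ if $a = b$ and to $a$ otherwise, is a term function of $\E$. Then so is every operation of positive arity on $E$ that preserves the graphs of all isomorphisms between subalgebras of $\E$ (see, e.g., \cite[Thm.~IV.10.7]{BS12}).
\end{enumerate}

\begin{proof}
Consider the Heyting algebra on $E = \{0, p, q, s, 1\}$, where $p$ and $q$ are incomparable and $0 < p, q < s < 1$. Let $\Box 1 = 1$ and $\Box a = 0$ for $a \ne 1$. Let $\E$ be the expansion of this Heyting algebra with the single operation
\[
a * b = \begin{cases} \Box b & \text{if } a \in \{p, q\};\\ 1 & \text{otherwise,} \end{cases}
\]
and put $\K = \VVV(\E)$. The subuniverses of $\E$ are $\{0, 1\}$, $C = \{0, s, 1\}$, and $E$. Every nonidentity congruence of $\E$ contains $\langle s, 1 \rangle$, and hence $\langle p * s, p * 1 \rangle = \langle 0, 1 \rangle$, so $\E$ is simple. The subalgebra $\C$ on $C$ has exactly one proper nonidentity congruence $\theta$. It identifies $s$ with $1$, and $\C/\theta$ is isomorphic to the subalgebra on $\{0, 1\}$. By \eqref{fact:J} we obtain $\K_\fsi = \III\SSS(\E)$. Thus $\K$ satisfies the hypotheses of Theorem \ref{Thm:main}, and $\K = \III\SSS\PPP(\E)$.

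In $\E$ we have $a * 0 = 0$ exactly when $a \in \{p, q\}$. Therefore, the pp formulas
\[
\exists z\, (z * 0 \thickapprox 0 \sqcap y \thickapprox z * x) \quad \text{and} \quad \exists z\, (z * 0 \thickapprox 0 \sqcap y \thickapprox z \lor \lnot z)
\]
define $\Box$ and the unary function with constant value $s$, respectively. They also define total functions on every power of $\E$. As $\K = \III\SSS\PPP(\E)$, they define a set $\F$ of two extendable implicit operations of $\K$. Let $\M = \SSS(\KF)$ and let $\E^+ \in \KF$ be the expansion of $\E$. For $\B \in \KF$, an embedding of $\B^-$ into a power of $\E$ preserves the two formulas, so it embeds $\B$ into a power of $\E^+$. Hence $\M \subseteq \III\SSS\PPP(\E^+)$.

The term $(\Box(x \leftrightarrow y) \land z) \lor (\lnot \Box(x \leftrightarrow y) \land x)$ is the ternary discriminator on $\E^+$. The subuniverses of $\E^+$ are $C$ and $E$, and the only isomorphisms between its subalgebras are $\id_C$, $\id_E$, and the automorphism $\sigma$ exchanging $p$ and $q$. Since $C$ is the set of fixed points of $\sigma$, it follows from \eqref{fact:P} that every operation of positive arity commuting with $\sigma$ is a term function of $\E^+$.

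Now, let $f$ be an implicit operation of $\K$. The involution $\sigma$ preserves $f^{\E}$ and its domain. So, extending $f^{\E}$ by the first projection outside its domain, we obtain an operation that commutes with $\sigma$. This operation is $t^{\E^+}$ for some term $t$. Consider $\A \in \M$ and $\vec{a}$ in the domain of $f^{\A^-}$. Every homomorphism $h \colon \A \to \E^+$ satisfies
\[
h(f^{\A^-}(\vec{a})) = f^{\E}(h(\vec{a})) = t^{\E^+}(h(\vec{a})) = h(t^{\A}(\vec{a})).
\]
As these homomorphisms separate the elements of $A$, we get $f^{\A^-}(\vec{a}) = t^{\A}(\vec{a})$. Thus $\M$ is a Beth companion of $\K$.

Finally, the subalgebra of $\E^+$ on $C$ belongs to $\M$ and has reduct $\C$. The relation $\theta$ is a $\K$-congruence of $\C$, but it is not compatible with $\Box$, because $\Box s = 0$ and $\Box 1 = 1$. Hence $\M$ is not congruence preserving.
\end{proof}

\end{document}
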